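\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}_+}
\newcommand{\hp}{\tfrac{\pi}{2}}

\begin{document}
\title{\bf Isolated boundary singularities of the biharmonic Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the isolated boundary singularities of nonnegative solutions of
$$\Delta^2u=u^p\quad\text{in }\Omega,\qquad u=|\nabla u|=0\quad\text{on }\partial\Omega\setminus\{0\},$$
where $\Omega\subset\R^n$ is smooth, $n\ge3$, and $p>\frac{n+3}{n-1}$ is Sobolev subcritical. No assumption is made on the growth of $u$ or on the sign of $\Delta u$. A nonremovable singularity behaves like a multiple of a Poisson kernel if $p<\frac{n+2}{n-2}$, has an explicit logarithmic correction if $p=\frac{n+2}{n-2}$, and has a universal homogeneous profile if $p>\frac{n+2}{n-2}$. The main step is a uniqueness theorem for a clamped fourth order equation on the hemisphere.
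\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge3$, be a smooth domain with $0\in\partial\Omega$. This paper determines the behavior near the origin of the nonnegative solutions of
\begin{equation}\label{Eq}
\Delta^2u=u^p\quad\text{in }\Omega\cap B_1,\qquad u=|\nabla u|=0\quad\text{on }(\partial\Omega\cap B_1)\setminus\{0\}.
\end{equation}
These are the boundary conditions of a clamped plate; see Gazzola--Grunau--Sweers \cite{GGS} for background. We take $e_n$ to be the inner normal at $0$ and write $d(x)=\operatorname{dist}(x,\partial\Omega)$. We denote by $\Sp$ the upper half of $\mathbb S^{n-1}$, by $\theta$ the angle from $e_n$, and by $\Delta_S$ the Laplace--Beltrami operator.

For the second order problem
\begin{equation}\label{Sec}
-\Delta u=u^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega\setminus\{0\},
\end{equation}
the answer is due to Bidaut-V\'eron, Ponce and V\'eron.

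\medskip
\noindent{\bf Theorem A} (\cite{BPV}). Let $\frac{n+1}{n-1}<p<\frac{n+2}{n-2}$ and let $u\ge0$ solve \eqref{Sec}. Then either $u$ extends continuously to $0$, or $u$ is asymptotic to the unique positive homogeneous solution of \eqref{Sec} in the half-space.

\medskip
The same paper treats $p=\frac{n+1}{n-1}$, where a logarithm appears. Smaller exponents were studied by Bidaut-V\'eron--Vivier \cite{BV} and the Sobolev exponent by Xiong \cite{X}. Singular solutions were constructed by del Pino--Musso--Pacard \cite{DMP}. These works are the boundary counterparts of the interior results of Gidas--Spruck \cite{GS}, Aviles \cite{A} and Caffarelli--Gidas--Spruck \cite{CGS}.

For the fourth order equation, Liouville theorems were proved by Lin \cite{Lin} in $\R^n$ and by Reichel--Weth \cite{RW} in the half-space. Interior isolated singularities were classified by Yang \cite{Y} for $\frac n{n-4}<p<\frac{n+4}{n-4}$. We know of no earlier classification for \eqref{Eq}.

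The interior and boundary problems differ in an essential way. In the interior the limiting profile is a constant on the sphere and is found from an algebraic equation. At the boundary it is a nonexplicit function. Set
$$a=\frac4{p-1},\qquad \mu_b=b(b+2-n),\qquad L_b=(\Delta_S+\mu_b)(\Delta_S+\mu_{b+2}),$$
so that $\Delta^2(r^{-b}\phi)=r^{-b-4}L_b\phi$ for functions $\phi$ on the sphere. The profile solves
\begin{equation}\label{Pro}
L_a\omega=\omega^p\quad\text{in }\Sp,\qquad \omega=|\nabla\omega|=0\quad\text{on }\partial\Sp .
\end{equation}
Uniqueness in Theorem A rests on a second order argument of Kwong--Li \cite{KL}. Uniqueness of radial solutions of the clamped equation in a ball (Dalmasso \cite{D}) uses scale invariance, which \eqref{Pro} does not have.

Put $p_S=\frac{n+4}{n-4}$ for $n\ge5$ and $p_S=\infty$ for $n=3,4$. We write $f\sim g$ if $f/g\to1$. Our results are as follows.

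\begin{theorem}\label{T1}
Let $n\ge3$ and $\frac{n+2}{n-2}<p<p_S$. Then \eqref{Pro} has exactly one nonnegative solution $\omega\in C^4(\overline{\Sp})$ with $\omega\not\equiv0$. It depends only on $\theta$, and $\omega/\cos^2\theta$ is bounded between positive constants.
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge3$ and $\frac{n+3}{n-1}<p<p_S$. Let $u\in C^4((\overline\Omega\cap B_1)\setminus\{0\})$ be a nonnegative solution of \eqref{Eq}. Then either $u$ is of class $C^4$ up to the origin, or the following holds as $x\to0$ in $\Omega$.
\begin{itemize}
\item[(i)] If $p<\frac{n+2}{n-2}$, then $u(x)\sim k\,d(x)^2|x|^{-n}$ for some $k>0$.
\item[(ii)] If $p=\frac{n+2}{n-2}$, then
$$u(x)\sim\frac{d(x)^2}{|x|^n}\left(\frac{(n-2)|\mathbb S^{n-1}|}{4I_n\log(1/|x|)}\right)^{\frac{n-2}4},\qquad I_n=\int_{\Sp}(\cos\theta)^{\frac{4n}{n-2}}.$$
\item[(iii)] If $p>\frac{n+2}{n-2}$, then $u(x)\sim|x|^{-\frac4{p-1}}\,\omega\big(\arccos\frac{d(x)}{|x|}\big)$, with $\omega$ as in Theorem \ref{T1}.
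\end{itemize}
\end{theorem}

\begin{remark}
The asymptotics hold for every approach to $0$, including tangential ones. The exponents $p\le\frac{n+3}{n-1}$ and $p\ge p_S$ are not treated here. The lower threshold is where the rate $|x|^{-a}$ meets that of the second positive Poisson kernel, $x_n^3|x|^{-n-2}$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{T1} uses the vertical derivative of $r^{-a}\omega$. This derivative solves the linearized equation with $L_{a+1}$ in place of $L_a$. We show that it changes sign exactly once, and then compare the two operators. It follows that, among functions of $\theta$, every profile is nondegenerate and has Morse index one.
\end{remark}

Section 2 collects estimates and linear tools. Section 3 contains the proofs of the two theorems.

\section{Preliminaries}

Throughout, $1<p<p_S$, so that $z:=a-\frac{n-4}2>0$. A function is \emph{clamped} if it vanishes together with its gradient on the boundary. A function on the sphere is \emph{zonal} if it depends only on $\theta$. On such functions $\Delta_S=\partial_\theta^2+(n-2)\cot\theta\,\partial_\theta$. A zonal solution is \emph{regular} if it is a classical solution across the pole. The first Dirichlet eigenvalue of $-\Delta_S$ on $\Sp$ is $n-1$, and the second zonal one is $3(n+1)$. With $\mathcal A=-\Delta_S+\frac{(n-2)^2}4$ we have
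\begin{equation}\label{Lb}
L_b=\mathcal A^2-2(\zeta^2+1)\mathcal A+(\zeta^2-1)^2,\qquad\zeta=b-\tfrac{n-4}2 .
\end{equation}

\begin{lemma}\label{Upper}
Every nonnegative solution of \eqref{Eq} satisfies $u(x)\le C|x|^{-a}$ near $0$.
\end{lemma}

\begin{proof}
Otherwise the doubling lemma of Pol\'a\v cik--Quittner--Souplet \cite[Lemma 5.1]{PQS} gives points $x_j\to0$ such that, with $\lambda_j=u(x_j)^{-1/a}$, we have $|x_j|>2j\lambda_j$ and $u\le2^au(x_j)$ in $\Omega\cap B(x_j,j\lambda_j)$. By elliptic estimates, a subsequence of $\lambda_j^au(x_j+\lambda_j\cdot)$ converges to a bounded, nonnegative, nonzero solution of $\Delta^2U=U^p$. The limit is defined either in $\R^n$ or in a half-space, where it is clamped. No such solution exists for $1<p<p_S$, by \cite{Lin} and \cite{RW}. (In $\R^n$ with $n\le4$, the usual test function bound $\int_{B_R}U^p\le CR^{n-4-a}$ suffices.)
\end{proof}

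Let $\Phi$ be boundary normal coordinates at $0$. Thus $\Phi(0)=0$, $D\Phi(0)=I$ and $d(\Phi(x))=x_n$. Let $v$ be the product of $u\circ\Phi$ and a nonnegative cut-off function equal to $1$ near $0$. Then $v$ has bounded support and is clamped on $\partial\R^n_+\setminus\{0\}$. Put
$$f=\Delta^2v,\qquad v^*(x)=\sup\{v(y):\ |x|/2\le|y|\le2|x|\}.$$
Since $v^{p-1}\le C|x|^{-4}$, the rescaled $L^q$ and Schauder estimates give, near $0$,
\begin{equation}\label{Sch}
\sum_{j\le4}|x|^j|\nabla^jv|\le Cv^*\le C|x|^{-a},\qquad|f-v^p|\le C|x|^{-3}v^*,
\end{equation}
together with the corresponding H\"older bound for $\nabla^4v$.

The Green function of the clamped problem in $\R^n_+$ is given by Boggio's formula (see \cite{GGS,RW}), which we write as
\begin{equation}\label{Bog}
G(x,y)=\frac1{8|\mathbb S^{n-1}|}\int_0^{4x_ny_n}\frac{s\,ds}{(s+|x-y|^2)^{n/2}}.
\end{equation}
Let $P(x)=|\mathbb S^{n-1}|^{-1}x_n^2|x|^{-n}$ and $\widetilde G(x,y)=G(x,y)-P(x)y_n^2$. From \eqref{Bog},
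$$G\le C\min\Big\{\frac{x_n^2y_n^2}{|x-y|^n},\frac{(x_ny_n)^{3/2}}{|x-y|^{n-1}}\Big\},\qquad|\widetilde G|\le C|y|^3|x|^{1-n}\quad\text{if }|y|\le\tfrac12|x|.$$
Consequently
\begin{equation}\label{Ker}
\int_{\R^n_+}|K(x,y)|\,|y|^{-b-4}dy\le C_b|x|^{-b}\quad\text{for}\quad
\begin{cases}K=G,&-2<b<n-2,\\ K=\widetilde G,&n-2<b<n-1.\end{cases}
\end{equation}
Let $\chi_\epsilon$ be a standard cut-off function, equal to $0$ in $B_\epsilon$ and to $1$ outside $B_{2\epsilon}$. Both kernels reproduce $\chi_\epsilon v$ from $\Delta^2(\chi_\epsilon v)$, because $y_n^2$ is clamped and biharmonic. Estimating the commutator by \eqref{Sch}, we obtain
\begin{equation}\label{Rep}
v(x)=\lim_{\epsilon\to0}\int K(x,y)\chi_\epsilon f\,dy\quad\text{for}\quad
\begin{cases}K=G,&\text{if }v=o(|x|^{2-n}),\\ K=\widetilde G,&\text{if }v=o(|x|^{1-n}).\end{cases}
\end{equation}

Let $q_b$ be the quadratic form of $L_b$,
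$$q_b(\phi)=\int_{\Sp}(\Delta_S\phi)^2-(\mu_b+\mu_{b+2})|\nabla\phi|^2+\mu_b\mu_{b+2}\phi^2 .$$
The next lemma uses a factorization of $\Delta^2$ of the kind found in \cite{BH}.

\begin{lemma}\label{Pos}
Let $-2<b<n-2$. If $\phi\in C^4(\overline{\Sp})$ is clamped and $L_b\phi\ge0$, then
$$(\Delta_S+\mu_{b+1})\frac{\phi}{\cos\theta}\le0.$$
Moreover, $q_b$ is positive definite on $H^2_0(\Sp)$.
\end{lemma}

\begin{proof}
Let $g=\phi/\cos\theta$ and $Q=-(\Delta_S+\mu_{b+1})g\in C^1(\overline{\Sp})$. The identity $\Delta^2(x_nh)=x_n^{-3}\operatorname{div}(x_n^4\nabla\Delta h)$, applied to $h=r^{-b-1}g$, gives
$$-\operatorname{div}_S(\cos^4\theta\,\nabla Q)+(b+3)(n-1-b)\cos^4\theta\,Q=\cos^3\theta\,L_b\phi .$$
Testing with the negative part of $Q$ shows that $Q\ge0$.

If $L_b\phi=0$, then $Q=0$. Since $g$ vanishes on the boundary and $\mu_{b+1}<n-1$, we get $\phi=0$. So the lowest eigenvalue of $q_b$ never vanishes for $b\in(-2,n-2)$. It is continuous in $b$, and it is positive at $b=\frac{n-4}2$, where $L_b=(\mathcal A-1)^2$.
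\end{proof}

We next apply the integral form of the method of moving spheres \cite{CLO,Li}.

\begin{lemma}\label{MS}
Let either $D=\R^n_+$, $K=G$ and $x_0\in\partial\R^n_+\setminus\{0\}$, or $D=\R^n$, $n\ge5$, $K=c|x-y|^{4-n}$ and $x_0\ne0$. Suppose that $U\in C^1(\overline D\setminus\{0\})$ is positive in $D\setminus\{0\}$ and
$$U(x)=\int_DK(x,y)\big(U^p(y)\,dy+d\nu(y)\big),$$
where the measure $\nu\ge0$ vanishes on $B(x_0,|x_0|)$. Then
$$(x-x_0)\cdot\nabla U+\tfrac{n-4}2U\ge0\quad\text{in }D\cap B(x_0,|x_0|).$$
\end{lemma}

\begin{proof}
For $0<\lambda<|x_0|$ put $B=D\cap B(x_0,\lambda)$, $\varrho(x)=\lambda/|x-x_0|$ and $x^\lambda=x_0+\varrho^2(x-x_0)$. Define
$$U_\lambda(x)=\varrho(x)^{n-4}U(x^\lambda),\qquad K_\lambda(x,y)=\varrho(x)^{n-4}K(x^\lambda,y).$$
In both cases $K_\lambda$ is obtained from the formula for $K$ on replacing $|x-y|^2$ by
$$|x-y|^2+\lambda^{-2}(\lambda^2-|x-x_0|^2)(\lambda^2-|y-x_0|^2).$$
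So, for $x\in B$, the difference $K-K_\lambda$ is positive if $y\in B$ and nonpositive otherwise. We discard $\nu$ and invert the integral over $D\setminus B$. This gives
\begin{equation}\label{MS1}
U-U_\lambda\le\int_B(K-K_\lambda)\big(U^p-\varrho^{\,n+4-p(n-4)}U_\lambda^p\big)\,dy\quad\text{in }B .
\end{equation}
The power of $\varrho$ exceeds $1$ in $B$, and $U$ is bounded there. Hence
$$\sup_B(U-U_\lambda)_+\le C\sup_B(U-U_\lambda)_+\cdot\sup_{x\in B}\int_{B\cap\{U>U_\lambda\}}|x-y|^{1-n}dy,$$
with $C$ uniform while $\lambda$ stays away from $|x_0|$. Thus $U\le U_\lambda$ in $B$ whenever $B\cap\{U>U_\lambda\}$ has small measure, and in particular for small $\lambda$.

If $U\le U_\lambda$ in $B$ for some $\lambda$, then the inequality is strict by \eqref{MS1}. The exceptional set therefore has small measure for nearby radii. So the set of good radii is open and closed in $(0,|x_0|)$. Differentiating $U\le U_\lambda$ at $|x-x_0|=\lambda$ completes the proof.
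\end{proof}

The last tool is an oscillation lemma of Leighton--Nehari type \cite{LN}. Let $\phi_\mu$ be the regular zonal solution of $(\Delta_S+\mu)\phi=0$ with $\phi(0)=1$.

\begin{lemma}\label{Osc}
Let $\alpha<n-1$, $\alpha<\beta<3(n+1)$ and $0<\theta_0\le\hp$. Let $V\ge0$ be continuous on $[0,\theta_0]$, and let $\eta\not\equiv0$ be a zonal solution of
$$(\Delta_S+\alpha)(\Delta_S+\beta)\eta=V\eta\quad\text{on }(0,\theta_0].$$
\begin{itemize}
\item[(a)] If $\eta$ is regular and $\eta(0)=0$, then $\eta$ has no zero in $(0,\theta_0]$.
\item[(b)] If $\eta$ has a triple zero, then it has no other zero and is not regular.
\item[(c)] Suppose that $V>0$ on $(0,\theta_0)$ and that $\eta$ has a double zero at $s<\theta_0$. Then either $\eta$ has no zero in $(s,\theta_0]$, or $\eta$ has no zero in $(0,s)$ and is not regular.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ and $B$ denote nonzero zonal solutions of $(\Delta_S+\alpha)A=0$ and $(\Delta_S+\beta)B=0$. Since $\alpha<n-1$, the function $A$ has at most one zero in $(0,\hp]$, and $\phi_\alpha>0$. Since $\beta<3(n+1)$,
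\begin{equation}\label{Ray}
\begin{gathered}
\text{no two nonoverlapping zonal functions in $H^1_0(\Sp)$}\\
\text{both have Rayleigh quotient at most $\beta$.}
\end{gathered}
\end{equation}
So $B$ has at most two zeros in $(0,\hp]$, and $\phi_\beta$ has at most one.

Suppose that $A$ and $B$ have the same Cauchy data at a point and that $A$ vanishes nowhere else. As we move away from that point, $B/A$ decreases from $1$ until the next zero of $B$, by the Wronskian identity. It then stays negative until the following zero. In particular, $\phi_\alpha>\phi_\beta$ on $(0,\hp]$.

Take the data $(0,1)$ at $s$. Then $\Gamma(\theta,s)=(A-B)/(\beta-\alpha)$ is the Cauchy function of the fourth order operator, and it has the sign of $\theta-s$. The Wronskians with $\phi_\alpha$ and $\phi_\beta$ show that
$$\lim_{\theta\to0}\sin^{n-2}\theta\,(A-B)'(\theta)=\sin^{n-2}s\,(\phi_\alpha-\phi_\beta)(s)>0 .$$
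Hence $\Gamma(\cdot,s)$ is unbounded at the pole. Now (a) and (b) follow from the Volterra equations
$$\eta=c(\phi_\alpha-\phi_\beta)+\int_0^\theta\Gamma(\theta,\tau)V\eta\,d\tau,\qquad\eta=c\,\Gamma(\cdot,s)+\int_s^\theta\Gamma(\theta,\tau)V\eta\,d\tau .$$
In each of them the integral has the sign of the first term.

For (c), let $A_0=\phi_\alpha$, let $A_1$ be positive on $(0,\hp)$ with $A_1(\hp)=0$, and put $A_t=(1-t)A_0+tA_1$. Let $B_t$ have the Cauchy data of $A_t$ at $s$. Consider the set of $t\in[0,1]$ for which $B_t$ has two zeros in $(s,\hp)$, and the set for which it has two zeros in $(0,s)$. These sets are open and disjoint. The first does not contain $0$, since otherwise gluing $A_0$ on $(0,s)$ to $B_0$ would contradict \eqref{Ray}. Likewise the second does not contain $1$. So some $t$ lies in neither set. For this $t$, the function $\Psi=A_t-B_t$ is nonnegative on $(0,\hp]$, and $\Psi''(s)>0$.

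After a change of sign,
$$\eta=c\Psi+c'\Gamma(\cdot,s)+\int_s^\theta\Gamma(\theta,\tau)V\eta\,d\tau,\qquad c>0 .$$
If $c'\ge0$, then $\eta>0$ on $(s,\theta_0]$. If $c'<0$, then $\eta\ge|c'\Gamma(\cdot,s)|$ on $(0,s)$.
\end{proof}

\section{Proof of the main results}

We begin with Theorem \ref{T1}. Until its proof is complete we assume $\frac{n+2}{n-2}<p<p_S$, so that $0<a<n-2$. A nonnegative nonzero solution of \eqref{Pro} will be called a \emph{profile}. Note that Lemma \ref{Osc} applies to $L_{a+1}$, because $\mu_{a+1}<n-1$ and $\mu_{a+1}<\mu_{a+3}<3(n+1)$.

\begin{lemma}\label{Sym}
Every profile $\omega$ is positive and zonal, and $-\omega'\ge(a+4-n)\,\omega\tan\theta$.
\end{lemma}

\begin{proof}
Let $U=r^{-a}\omega$. By \eqref{Ker}, $\int G(\cdot,y)U^p\,dy$ is a clamped function, homogeneous of degree $-a$, whose bilaplacian is $U^p$. It equals $U$ by Lemma \ref{Pos}. In particular $U>0$.

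Apply Lemma \ref{MS} with $x_0=Re$, where $e\perp e_n$ is a unit vector, and let $R\to\infty$. We find $e\cdot\nabla U\le0$ where $x\cdot e>0$. Using $-e$ as well, we get $e\cdot\nabla U=0$ where $x\cdot e=0$. So $\omega$ is zonal. The inequality follows from Lemma \ref{MS}, by continuity, with $x=e\sin\theta+e_n\cos\theta$ and $x_0=e/(2\sin\theta)$.
\end{proof}

Write $\varphi=\phi_{\mu_a}$, which is positive and increasing because $\mu_a<0$. Put $\xi=1-\phi_{\mu_{a+2}}/\varphi$. Since $\mu_{a+2}-\mu_a=4z>0$, we have $\xi''(0)>0$. Moreover $\xi'>0$ on $(0,\hp]$. Indeed, a zero of $\xi'$ would give a nonzero clamped solution of $L_a\phi=0$ on a cap, contrary to Lemma \ref{Pos}. So we may use $\xi$ as a variable.

\begin{lemma}\label{Cvx}
Let $\eta$ be regular and zonal, with $L_a\eta\ge0$. Then $y=\eta/\varphi$ is a convex function of $\xi$. If also $L_a\eta(0)>0$, then $d^2y/d\xi^2>0$ for $\theta>0$.
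\end{lemma}

\begin{proof}
Let $\rho=\varphi^2\sin^{n-2}\theta$ and $\mathcal Dy=\rho^{-1}(\rho y')'$. Then $L_a\eta=\varphi\,\mathcal D(\mathcal D+4z)y$. One integration shows that $W=\rho y'$ satisfies
$$\rho\,(W'/\rho)'+4zW=F,\qquad F(\theta)=\int_0^\theta\varphi\,L_a\eta\,\sin^{n-2}\tau\,d\tau .$$
The function $\rho\xi'$ solves the same equation with $F=0$. Their Wronskian gives $\rho\,\xi'^2\,(y'/\xi')'=\int_0^\theta\xi'F\,d\tau$, which proves the lemma.
\end{proof}

For $\gamma>0$ and $\ell\in\R$, let $\omega_{\gamma,\ell}=\varphi y$ be the regular solution of
\begin{equation}\label{IVP}
L_a\omega=\min\{\omega_+,2\gamma\varphi\}^p,\qquad y(0)=\gamma,\qquad\frac{dy}{d\xi}(0)=\ell .
\end{equation}
The right side is bounded and Lipschitz in $\omega$. So the solution exists on $[0,\hp]$ and depends continuously on $(\gamma,\ell)$.

Apply Lemma \ref{Cvx} to the difference of two solutions, on the largest interval where this difference is positive. We see that raising $\ell$ by $c>0$ raises $dy/d\xi$ everywhere by at least $c$. Thus $\omega(\theta)$ and $\omega'(\theta)$ are strictly increasing in $\ell$ for $\theta>0$, and they tend to $\pm\infty$ with $\ell$. For a profile, $y$ is convex and has a double zero at $\hp$, so $y\le y(0)$. Hence every profile is one of the $\omega_{\gamma,\ell}$, and it satisfies $\omega''(\hp)>0$.

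For a zonal function $\omega$ define
\begin{equation}\label{Psi}
\psi=-\omega'\sin\theta-a\,\omega\cos\theta,\qquad\text{so that}\qquad\partial_n(r^{-a}\omega)=r^{-a-1}\psi .
\end{equation}
Differentiating the equation in $x_n$ shows that, wherever $L_a\omega=\omega^p$,
\begin{equation}\label{Lin}
L_{a+1}\psi=V\psi,\qquad V=p\,\omega^{p-1}.
\end{equation}

\begin{lemma}\label{One}
If $\omega$ is a profile, then $\psi$ has exactly one zero $\theta_1$ in $(0,\hp)$. This zero is simple, $\psi<0$ on $[0,\theta_1)$, and $\psi>0$ on $(\theta_1,\hp)$.
\end{lemma}

\begin{proof}
We place all profiles on one curve and count zeros along it.

{\it Step 1: the curve.} By the monotonicity in $\ell$, for each $\gamma$ there is exactly one $\ell$ such that
$$\min\big\{\textstyle\min_{[0,\pi/2]}\omega_{\gamma,\ell},\ \omega_{\gamma,\ell}'(\hp)\big\}=0 .$$
The corresponding solution $\omega_\gamma$ is continuous in $\gamma$, and every profile is some $\omega_\gamma$. Let $\theta_0=\theta_0(\gamma)$ be the minimum point of $y=\omega_\gamma/\varphi$. By strict convexity it is unique, hence continuous in $\gamma$. On $[0,\theta_0)$ we have $0<y\le\gamma$, so $L_a\omega_\gamma=\omega_\gamma^p$ there. One of two cases occurs:
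\begin{itemize}
\item[(I)] $\omega_\gamma(\theta_0)=\omega_\gamma'(\theta_0)=0$ and $\omega_\gamma''(\theta_0)>0$;
\item[(II)] $\theta_0=\hp$, $\omega_\gamma(\hp)>0$ and $\omega_\gamma'(\hp)=0$.
\end{itemize}
Define $\psi_\gamma$ by \eqref{Psi}. In both cases $\psi_\gamma(0)<0$ and $\psi_\gamma(\theta_0)=0$. By \eqref{Lin} and Lemma \ref{Osc}, the zeros of $\psi_\gamma$ in $(0,\theta_0)$ are simple, and the zero at $\theta_0$ is at most double. Let $N(\gamma)$ be the number of zeros in $(0,\theta_0)$, and let $J=\{\gamma:N(\gamma)\le1\}$. Simple zeros persist, so $J$ is closed in $(0,\infty)$.

{\it Step 2: $J$ is not empty.} As $\gamma\to0$, a subsequence of $\omega_\gamma/\gamma$ converges to a regular solution of $L_a\omega_0=0$ with $\omega_0(0)=1$. By Lemma \ref{Pos}, $\omega_0$ has no double zero. So case (II) holds along this subsequence for small $\gamma$, and $\omega_0'(\hp)=0$.

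The associated function $\psi_0$ is a regular solution of $L_{a+1}\psi_0=0$ that vanishes at $\hp$. So is $\cos\theta\,\phi_{\mu_{a+2}}$, because $x_n$ times a harmonic function is biharmonic. By Lemma \ref{Osc}(a) the two are proportional. Since $\mu_{a+2}<3(n+1)$, the function $\psi_0$ has at most two zeros in $[0,\hp]$, counted with multiplicity. The same then holds for $\psi_\gamma$, and one of its zeros is $\hp$. Thus $N(\gamma)\le1$.

{\it Step 3: $J$ is open.} Let $\gamma\in J$. If $\psi_\gamma'(\theta_0)\ne0$, which is always so in case (I), then $N$ is constant near $\gamma$. Otherwise we are in case (II), $\psi_\gamma$ has a double zero at $\hp$, and $N\le N(\gamma)+1$ nearby. It suffices to exclude $N(\gamma)=1$ in this situation.

Suppose $N(\gamma)=1$. Then $\psi_\gamma>0$ just to the left of $\hp$, so $-\omega_\gamma'''(\hp)=\psi_\gamma''(\hp)>0$. The even extension $\bar\omega$ of $\omega_\gamma$ to $\mathbb S^{n-1}$ is positive and satisfies
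$$L_a\bar\omega=\bar\omega^p+2|\omega_\gamma'''(\hp)|\,\delta_{\{\theta=\pi/2\}} .$$
Integration over the sphere gives $\mu_a\mu_{a+2}>0$, that is, $a<n-4$. In particular $n\ge5$, and $L_a$ is invertible on the sphere.

The function $U=r^{-a}\bar\omega$ satisfies $\Delta^2U=U^p+\nu$, with $\nu\ge0$ supported on $\{x_n=0\}$. The right side is homogeneous of degree $-a-4\in(-n,-4)$. Its Riesz potential of order four therefore converges, and equals $U$ by invertibility. Apply Lemma \ref{MS} with $x_0=Re_n$ and let $R\to\infty$. We get $\partial_nU\le0$ in $\R^n_+$. This says that $\psi_\gamma\le0$, a contradiction.

Hence $J=(0,\infty)$. For a profile, $\psi(0)<0$ and $\psi'(\hp)=-\omega''(\hp)<0$, so there is exactly one interior zero.
\end{proof}

For the next two lemmas, fix a profile $\omega$. Let $X$ be the space of zonal $\phi\in H^2_0(\Sp)$ with $\phi(\theta_1)=0$.

\begin{lemma}\label{Jac}
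We have $q_{a+1}(\phi)>\int V\phi^2$ for all $\phi\in X\setminus\{0\}$.
\end{lemma}

\begin{proof}
On zonal functions in $H^2\cap H^1_0(\Sp)$ consider
$$\mathcal Q(\phi)=q_{a+1}(\phi)-\int_{\Sp}V\phi^2-\frac{\psi''(\pi/2)}{\psi'(\pi/2)}\int_{\partial\Sp}\phi'^2 .$$
By \eqref{Lin}, $\psi$ lies in the kernel of this form. Given $\phi\in X\setminus\{0\}$, choose $c$ so that $\phi-c\psi$ has a double zero at $\theta_1$. Then $\phi-c\psi=\phi_1+\phi_2$, where $\phi_1$ is supported in $[0,\theta_1]$ and $\phi_2$ in $[\theta_1,\hp]$. They are not both zero, since $\psi'(\hp)\ne0$. Also $\mathcal Q(\phi)=\mathcal Q(\phi_1)+\mathcal Q(\phi_2)$. We show that $\mathcal Q$ is positive definite on each of the two intervals.

Suppose this fails on $[0,\theta_1]$. The lowest eigenvalue of $\mathcal Q$ on functions supported in $[0,s]$ is continuous in $s$ and positive for small $s$. So some nonzero regular solution of \eqref{Lin} has a double zero at a point $s\le\theta_1$. The regular solutions are spanned by $\psi$ and a solution $R_0$ with $R_0(0)=0$, which we may take positive on $(0,\hp]$ by Lemma \ref{Osc}(a). Thus $s$ is a critical point of $\psi/R_0$. It differs from $\theta_1$, since that zero is simple.

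Let $s\in(0,\theta_1)$ be any critical point, with critical value $c<0$. The regular solution $\psi-cR_0$ is positive at $\theta_1$. By Lemma \ref{Osc}, its zero at $s$ is exactly double and it has no zero to the right of $s$. So $s$ is a strict local minimum. But $\psi/R_0\to-\infty$ at the pole, which forces a local maximum to the left of $s$. This is a contradiction.

The interval $[\theta_1,\hp]$ is treated in the same way. The solutions of \eqref{Lin} that satisfy the boundary conditions of $\mathcal Q$ at $\hp$ are spanned by $\psi$ and a solution $R_1$ with a triple zero at $\hp$. We take $R_1>0$ on $(0,\hp)$. Failure of positivity would give a critical point of $\psi/R_1$ in $(\theta_1,\hp)$. At any such point $s$ the critical value $c$ is positive. The solution $\psi-cR_1$ vanishes at $\hp$, so by Lemma \ref{Osc} its zero at $s$ is exactly double and it has no zero in $(0,s)$. It is negative at $\theta_1$, so $s$ is a strict local maximum. This contradicts $\psi/R_1\to+\infty$ at $\hp$.
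\end{proof}

\begin{lemma}\label{Cmp}
We have $q_a\ge q_{a+1}$ on $X$.
\end{lemma}

\begin{proof}
Let $\delta=n-2-a\in(0,\frac n2)$. By \eqref{Lb},
$$q_a(\phi)-q_{a+1}(\phi)=2(2z+1)\int_{\Sp}\big(|\nabla\phi|^2-\Lambda\phi^2\big),\qquad\Lambda=\tfrac32(n-1)-\delta(n+1-\delta).$$
If $\delta\ge\frac{n-1}{2n+1}$, then $\Lambda\le n-1$ and we are done. So assume $\delta<\frac{n-1}{2n+1}$. It suffices to show that the first Dirichlet eigenvalues of $-\Delta_S$ on the cap $\{\theta<\theta_1\}$ and on the band $\{\theta_1<\theta<\hp\}$ are at least $\frac32(n-1)$.

{\it The cap.} At $\theta_1$ we have $-\omega'/\omega=a\cot\theta_1$. Lemma \ref{Sym} gives $\tan^2\theta_1\le a/(2-\delta)<n-1$. So the spherical harmonic $n\cos^2\theta-1$ is positive on the cap, and the eigenvalue is at least $2n$.

{\it The band.} Put
$$\kappa=\frac{n(n+2)}{2n+1},\qquad S=\frac2\kappa,\qquad j=\kappa-a-2 .$$
Then $2<\kappa<n(1-\delta)$. We claim that $\cos^2\theta_1<S$.

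For $g_0=\cos\theta\sin^j\theta$, a computation gives
$$(\Delta_S+\mu_{a+1})g_0=H(\cos^2\theta)\cos\theta\sin^{j-2}\theta,$$
$$H(s)=(n-\delta)(3-\delta)-3\kappa+\kappa(\kappa-n+2\delta)s .$$
Here $H(0)>\delta(2n-3+\delta)>0$ and $H(S)=n(1-\delta)-\kappa+\delta+\delta^2>0$. So $H>0$ on $[0,S]$.

By Lemma \ref{Pos}, $g=\omega/\cos\theta$ satisfies $(\Delta_S+\mu_{a+1})g\le0$. Therefore $\sin^{n-2}\theta\,(g'g_0-gg_0')$ is strictly decreasing where $\cos^2\theta\le S$. It vanishes at $\hp$, so $g'/g>g_0'/g_0$ at the point where $\cos^2\theta=S$. At that point
$$\frac{\psi}{\omega\cos\theta}<2\tan^2\theta-j-a=\frac2S-\kappa=0 .$$
The claim now follows from Lemma \ref{One}.

Let $Y=S-\cos^2\theta$. The function $h=\sqrt Y\cos\theta$ is positive on the band, and
$$-\frac{\Delta_Sh}h=2n-\frac{nS-2}Y+\frac{S(1-S)}{Y^2}\ge2n-\frac{(nS-2)^2}{4S(1-S)}=2n-\frac{n^2(n-1)^2}{2(2n+1)(n^2-2n-2)}.$$
The last fraction equals $\frac{18}7$ for $n=3$. For $n\ge4$ it is less than $\frac n2$, since $(n-1)^2\le2(n^2-2n-2)$. In all cases $-\Delta_Sh\ge\frac32(n-1)h$, which gives the required bound.
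\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For existence, maximize $\int\phi_+^{p+1}$ over zonal $\phi\in H^2_0(\Sp)$ with $q_a(\phi)=1$. The form is coercive by Lemma \ref{Pos}, and the exponent is subcritical in dimension $n-1$. A multiple of a maximizer is a classical clamped solution of $L_a\omega=\omega_+^p$. It is nonnegative by Lemma \ref{Cvx}. The stated properties follow from Lemma \ref{Sym} and $\omega''(\hp)>0$.

For uniqueness, given $\gamma>0$, choose the unique $\ell$ with $\omega_{\gamma,\ell}'(\hp)=0$ and put $Z(\gamma)=\omega_{\gamma,\ell}(\hp)$. The function $Z$ is continuous, and by Lemma \ref{Cvx} its zeros correspond exactly to the profiles. We show that $Z'$ is nonzero and has the same sign at all of them.

Fix a profile $\omega$ with $\omega(0)=\gamma$. For $t\in[0,1]$, let $\eta_t$ be the regular solution of
$$L_a\eta_t=tV\eta_t,\qquad\eta_t(0)=1,\qquad\eta_t'(\hp)=0 .$$
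It exists, is unique and is continuous in $t$, by the same monotonicity as for \eqref{IVP}. Put $E(t)=\eta_t(\hp)$. Near $\omega$ the upper truncation in \eqref{IVP} is inactive. So the implicit function theorem gives $Z'(\gamma)=E(1)$.

The number $E(0)$ does not depend on $\omega$, and it is nonzero by Lemma \ref{Pos}. Also $\eta_{1/p}=\omega/\gamma$, so $E(1/p)=0$. Green's formula gives
$$(1-tp)\int_{\Sp}\omega^p\eta_t=|\mathbb S^{n-2}|\,\omega'''(\hp)\,E(t),$$
so $E$ changes sign at $1/p$.

Suppose $E(t)=0$ for another $t\in(0,1]$. Then $\eta_t$ and $\omega$ are clamped eigenfunctions with weight $V$ and distinct eigenvalues at most $1$. Hence $q_a(\phi)\le\int V\phi^2$ on their span. This span contains a nonzero element of $X$, contrary to Lemmas \ref{Jac} and \ref{Cmp}.

Thus $Z'(\gamma)E(0)<0$ at every zero of $Z$. So $Z$ has at most one zero.
\end{proof}

We turn to Theorem \ref{T2}, whose hypothesis gives $a<n-1$. Put
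$$w(t,\sigma)=e^{at}v(e^t\sigma),\qquad\sigma\in\overline{\Sp}.$$
By \eqref{Sch}, the derivatives of $w$ up to order four are bounded and uniformly continuous. By \eqref{Lb}, with $z-\partial_t$ in place of $\zeta$, we have as $t\to-\infty$
\begin{equation}\label{Cyl}
w_{tttt}-4zw_{ttt}+(6z^2-2-2\mathcal A)w_{tt}+4z(\mathcal A+1-z^2)w_t+L_aw=w^p+O(e^t).
\end{equation}
The next proof uses the energy introduced by Yang \cite{Y} on the whole sphere. On the hemisphere, Poincar\'e's inequality extends its range of monotonicity to all $a\le n-2$.

\begin{lemma}\label{Lim}
If $a<n-2$, then $w(t,\cdot)$ converges in $C^4(\overline{\Sp})$ to $0$ or to $\omega$ as $t\to-\infty$. If $n-2\le a<n-1$, then $w(t,\cdot)\to0$ and $\int v^px_n^{a+4-n}dx<\infty$.
\end{lemma}

\begin{proof}
Let $a<n-2$, so that $0<z<\frac n2$. Define
$$\mathcal E(t)=\tfrac12q_a(w)+\int_{\Sp}\Big(w_{ttt}w_t-\tfrac12w_{tt}^2-4zw_{tt}w_t+w_t(3z^2-1-\mathcal A)w_t-\frac{w^{p+1}}{p+1}\Big).$$
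Multiply \eqref{Cyl} by the clamped function $w_t$. Since $\mathcal A\ge\frac{n^2}4$ on $H^1_0(\Sp)$,
$$\mathcal E'=-4z\int_{\Sp}\big(w_{tt}^2+w_t(\mathcal A+1-z^2)w_t\big)+O(e^t)\le-4z\int_{\Sp}w_t^2+O(e^t).$$
As $\mathcal E$ is bounded, $w_t$ is square integrable near $t=-\infty$. So every limit of translates of $w$ is independent of $t$ and solves \eqref{Pro}. The set of these limits is connected. By Theorem \ref{T1} it is contained in $\{0,\omega\}$, so it is a single point.

Now let $n-2\le a<n-1$, and put $b=a+4-n\in[2,3)$. Then $\Delta^2x_n^b\le0$ in $\R^n_+$. By \eqref{Sch} we have $v\le Cx_n^2|x|^{-a-2}$, and so
$$\int f\,x_n^b\chi_\epsilon=\int v\,\Delta^2(x_n^b\chi_\epsilon)\le C\epsilon^{\,n+b-a-4}=C .$$
Also $|f-v^p|\,x_n^b\le C|x|^{1-n}$. Hence $\int v^px_n^b\,dx=\iint w^p\cos^b\theta\,d\sigma\,dt$ is finite. Uniform continuity gives $w\to0$.
\end{proof}

The following is a regularity lifting argument (compare \cite{Y}), carried out in weighted supremum norms.

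\begin{lemma}\label{Lift}
Suppose that $w\to0$ as $t\to-\infty$ and that $v=O(|x|^{-b})$.
\begin{itemize}
\item[(a)] If $n-2<b<n-1$, then $v=O(|x|^{-c})$ for every $c>n-2$.
\item[(b)] If $b<n-2$, then $u$ is of class $C^4$ up to the origin.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) take $K=\widetilde G$ and $c\in(n-2,b)$. In (b) we may assume $b>-1$, and we take $K=G$ and $c=-1$. For $\tau>0$ let $\rho_\tau=|x|^{-c}+\tau|x|^{-b}$ and $M_\tau=\sup v/\rho_\tau<\infty$.

We have $v^{p-1}=o(|x|^{-4})$. So by \eqref{Sch}, for each $\epsilon>0$ there is $C_\epsilon$, independent of $\tau$, such that
$$|f|\le(\epsilon M_\tau+C_\epsilon)\,|x|^{-4}\rho_\tau .$$
By \eqref{Ker} and \eqref{Rep}, $M_\tau\le C(\epsilon M_\tau+C_\epsilon)$. Fix $\epsilon$ with $C\epsilon\le\frac12$ and let $\tau\to0$. This gives $v=O(|x|^{-c})$.

In case (b) we obtain $v\le C|x|$, and then $|\nabla^2v|\le C|x|^{-1}$ by \eqref{Sch}. Thus $u$ is a bounded clamped $H^2$ solution near $0$, and boundary regularity applies.
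\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the following observation. If clamped functions converge in $C^2(\overline{\Sp})$ to a function $\phi\ge c\cos^2\theta$ with $c>0$, then their ratio to $\phi$ tends to $1$ uniformly. Since $d(\Phi(x))=x_n$ and $|\Phi(x)|\sim|x|$, it therefore suffices to prove the corresponding $C^2$ convergence for $v$ on half-spheres. Assume that $u$ is not $C^4$ up to the origin.

{\it Case (iii): $a<n-2$.} By Lemma \ref{Lift}(b), $w$ does not tend to $0$. So $w\to\omega$ by Lemma \ref{Lim}.

{\it Case (i): $n-2<a<n-1$.} By Lemmas \ref{Lim} and \ref{Lift}(a), $v=O(|x|^{-c})$ for every $c>n-2$. Since $(n-2)p<n+2$, we get $|f|\le C|x|^{-b-4}$ for some $b\in(0,n-2)$. Then \eqref{Rep} and \eqref{Ker} give
$$v=\int\widetilde G(\cdot,y)f\,dy=k\,x_n^2|x|^{-n}+O(|x|^{-b}),\qquad k=-|\mathbb S^{n-1}|^{-1}\int y_n^2f\,dy .$$
Lemma \ref{Lift}(b) excludes $k=0$, so $k>0$. By \eqref{Sch} and interpolation, $r^{n-2}v(r\,\cdot)\to k\cos^2\theta$ in $C^2$.

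{\it Case (ii): $a=n-2$.} Let $\epsilon=\frac1{2p}$ and define
$$m(t)=\max_\sigma w(t,\sigma),\qquad M(t)=\sup_{s\in\R}e^{-\epsilon|t-s|}m(s),\qquad A(t)=\frac1{|\mathbb S^{n-1}|}\int_{|y|<e^t}y_n^2v^p\,dy .$$
By Lemma \ref{Lim}, these functions are finite and tend to $0$ as $t\to-\infty$. Moreover
\begin{equation}\label{Ap}
A'=|\mathbb S^{n-1}|^{-1}\int_{\Sp}w^p\cos^2\theta\le M^p .
\end{equation}
The function $\log M$ is $\epsilon$-Lipschitz, so $e^{-\epsilon t}M(t)$ is nonincreasing. By Lemma \ref{Lift}(b) it is unbounded. Hence it tends to $\infty$ as $t\to-\infty$.

For $|x|=e^t$ we have
$$v^p(y)\le M(t)^p\,|y|^{-n-2}\max\{|x|/|y|,\,|y|/|x|\}^{1/2},\qquad|f-v^p|\le C|y|^{-n-1}.$$
In \eqref{Rep}, write $G=P(x)y_n^2+\widetilde G$ in the integral of $v^p$ over $\{|y|<|x|\}$. Apply \eqref{Ker} with $b=n-\frac32$ there, with $b=n-\frac52$ on $\{|y|>|x|\}$, and with $b=n-3$ to $f-v^p$. For $t$ near $-\infty$ this yields
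\begin{equation}\label{App}
|w-A\cos^2\theta|\le C(M^p+e^t)\le CM^p .
\end{equation}

We claim that $M\le2A$ near $-\infty$. The supremum defining $M(t)$ is attained at some $s=s(t)$, and $s\to-\infty$ with $t$ because $e^{-\epsilon t}M(t)\to\infty$. The Lipschitz bound gives $M(s)=m(s)$ and $M(\tau)\le m(s)e^{-\epsilon|\tau-s|}$ for $\tau$ between $s$ and $t$. By \eqref{Ap} and \eqref{App},
$$A(t)\ge A(s)-Cm(s)^p\ge m(s)-C'm(s)^p\ge\tfrac12m(s)\ge\tfrac12M(t),$$
as claimed.

Now \eqref{App}, \eqref{Sch} and interpolation give $w/A\to\cos^2\theta$ in $C^2$. Inserting this in \eqref{Ap}, we find
$$(A^{1-p})'\to-\frac{(p-1)I_n}{|\mathbb S^{n-1}|},\qquad p-1=\frac4{n-2}.$$
Integration gives $A(t)\sim\big((n-2)|\mathbb S^{n-1}|/(4I_n|t|)\big)^{(n-2)/4}$, which proves (ii).
\end{proof}

\end{document}
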